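\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\title[The Atiyah conjecture for locally indicable groups]
{A short proof of the strong Atiyah conjecture\\ for locally indicable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaikin-Zapirain and L\'opez-\'Alvarez proved that every matrix over the complex
group algebra of a locally indicable group has integer von Neumann rank. We give
a short proof that uses only textbook facts about affiliated operators. It needs
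no complexity theory of rational expressions and no theory of $*$-regular
envelopes or natural extensions. Instead we define a set of operators
inductively, through their Laurent expansions, and check directly that it is a
division ring. The analytic input is that a banded Toeplitz matrix differs from a
circulant matrix by a matrix of bounded rank. The same argument gives L\"uck
approximation for virtually locally indicable groups.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{locally indicable} if each of its nontrivial finitely generated
subgroups has a nonzero homomorphism to $\Z$. For an $n\times m$ matrix $A$ over
$\C G$, let $\rk_G(A)$ be the von Neumann dimension of the closure of the image
of $A\colon\ell^2(G)^n\to\ell^2(G)^m$. Let $\U(G)$ be the algebra of operators
affiliated with the von Neumann algebra of $G$. We give a new proof of the
following theorem.

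\begin{theorem}[{\cite[Theorem 1.1 and Corollary 6.2]{JL}}]\label{main}
Let $G$ be a locally indicable group. Then the division closure of $\C G$ in
$\U(G)$ is a division ring, and $\rk_G(A)\in\Z$ for every matrix $A$ over $\C G$.
That is, $G$ satisfies the strong Atiyah conjecture over $\C$.
\end{theorem}

By Brodski\u\i's theorem \cite{Br}, this covers all torsion-free one-relator
groups.

\subsection*{Previous work}
Higman \cite{Hi} proved that $\C G$ is a domain when $G$ is locally indicable.
Linnell \cite{Li} proved the strong Atiyah conjecture for a class of groups that
includes the free groups. Theorem~\ref{main} is due to Jaikin-Zapirain and
L\'opez-\'Alvarez \cite{JL}; see also the thesis \cite{LA}. Theirs is the only
proof I know of, and it is the one cited in recent work such as \cite{FGS}. It
has two parts.

The first part \cite[\S\S2--3]{JL} places operators and Laurent series in a
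common ring. It uses natural extensions of rank functions, the identification of
the von Neumann rank with such an extension, and the uniqueness theorem for epic
$*$-regular rings from \cite{Ja}.

The second part \cite[\S\S4--6]{JL} is an induction on the complexity of formal
rational expressions, following Hughes \cite{Hu} and Dicks, Herbera and S\'anchez
\cite{DHS}. It uses a universal rational semiring, a well-ordered semiring of
rooted trees, and the theorem on source subgroups from \cite{DHS}. Its key step
\cite[Proposition 5.1]{JL} shows that the Laurent coefficients of an element are
less complex than the element. Gr\"ater's related work on Hughes' theorems
\cite{Gr} uses a complexity theory of the same kind, due to Dubrovin.

\subsection*{What is new}
We keep Hughes' idea of expanding an element along a homomorphism to $\Z$ and
inverting the lowest coefficient. We replace both parts of the machinery.

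\begin{enumerate}
\item \emph{The induction is reversed} (Section~\ref{sec:criterion}). We do not
assign a complexity to each element and then prove that its coefficients are
simpler. We define inductively the set of elements whose coefficients have been
constructed earlier, and prove that this set is closed under sums, products and
inverses. Each closure property takes one paragraph. No formal expressions, trees
or source subgroups occur. Ordinals serve only to index the stages of the
definition.

\item \emph{The comparison with Laurent series is explicit}
(Section~\ref{sec:toeplitz}). As in \cite{Ja,JL}, we send a series to its
Toeplitz truncations. We send an operator to a sequence of circulant matrices, by
the finite Fourier transform. The two maps visibly agree on the group algebra up
to bounded rank, and nothing more is needed. (The closeness of Toeplitz and
circulant matrices is classical; see \cite{Gray}.)
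\end{enumerate}

Sections~\ref{sec:criterion} and~\ref{sec:toeplitz} are the complete proof of
Theorem~\ref{main}. The only results they quote are the standard facts (A1) and
(A2) about $\U(G)$ stated in Section~\ref{sec:toeplitz}.

Section~\ref{sec:more} is not needed for Theorem~\ref{main}. It shows that the
same argument gives two further theorems of \cite{JL}: the version of
Theorem~\ref{main} for Hughes-free rank functions, here over any field and
without an involution, and L\"uck approximation for virtually locally indicable
groups.

\subsection*{Conventions}
Rings, subrings and homomorphisms are unital. A subring of $R$ is \emph{division
closed} if it contains the inverse of each of its elements that is a unit of $R$.
The \emph{division closure} of $X\subseteq R$ is the smallest such subring
containing $X$. Preimages of division closed subrings are division closed. So a
homomorphism maps the division closure of $X$ into that of the image of $X$.

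We write $R((z))$ for the ring of Laurent series $\sum_{i\ge i_0}f_iz^i$ in a
central variable $z$. A series whose lowest nonzero coefficient is a unit of $R$
is a unit of $R((z))$, by the geometric series. Matrices $A,B$ are
\emph{equivalent} if $B=PAP'$ with $P,P'$ invertible.

\section{A criterion for being a division ring}\label{sec:criterion}

Fix a field $K$, a group $G$, a nonzero ring $R$ and a homomorphism $KG\to R$,
which we omit from the notation. For $H\le G$, let $D(H)$ be the division closure
of $KH$ in $R$.

Let $\phi\colon H\to\Z$ be a homomorphism. For $a=\sum a_hh\in KH$ put
$a(z)=\sum a_hhz^{\phi(h)}$. Let
\[
E_\phi=\text{the division closure of }\{(a,a(z)):a\in KH\}
\text{ in }R\times R((z)).
\]
If $(x,f)\in E_\phi$, we call $f$ a \emph{$\phi$-expansion} of $x$. For example,
if $\phi(t)=1$ and $1-t$ is a unit of $R$, then $\sum_{i\ge0}t^iz^i$ is a
$\phi$-expansion of $(1-t)^{-1}$. We do not assume that expansions exist or are
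unique. The following rules are immediate from the definition.

\begin{itemize}
\item[(E1)] Expansions can be added and multiplied. If $f$ is a $\phi$-expansion
of $x$ and both are units, then $f^{-1}$ is a $\phi$-expansion of $x^{-1}$.
\item[(E2)] If $H\le L\le G$ and $\phi\colon L\to\Z$, then every
$\phi|_H$-expansion is a $\phi$-expansion.
\item[(E3)] If $\phi(H)=0$, then each $x\in D(H)$ has the constant series $x$ as
a $\phi$-expansion. (Apply the homomorphism $x\mapsto(x,x)$.)
\item[(E4)] Conjugation by $g\in G$ maps $E_\phi$ onto $E_\psi$, where
$\psi(ghg^{-1})=\phi(h)$.
\end{itemize}

\begin{theorem}\label{criterion}
Let $G$ be locally indicable. Suppose that for every finitely generated $H\le G$,
every nonzero $\phi\colon H\to\Z$ and every $(x,f)\in E_\phi$:
\begin{itemize}
\item[(Z)] if $f=0$, then $x=0$;
\item[(U)] if $f$ is a unit of $R((z))$, then $x$ is a unit of $R$.
\end{itemize}
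Then $D(G)$ is a division ring.
\end{theorem}

\begin{proof}
Put $\Lambda_0=\{0\}$. For an ordinal $\alpha>0$, let $\Lambda_\alpha$ be the set
of products $gxg'$, where $g,g'\in G$ and $x$ has the following property:
\begin{quote}
there is a finitely generated $H\le G$ such that $x\in D(H)$ and, for every
nonzero $\phi\colon H\to\Z$, the element $x$ has a $\phi$-expansion with all
coefficients in $\bigcup_{\beta<\alpha}\Lambda_\beta$.
\end{quote}
Call the elements of $\Lambda=\bigcup_\alpha\Lambda_\alpha\subseteq D(G)$
\emph{tame}. Taking $H=1$ shows that $\lambda g$ is tame for all $\lambda\in K$
and $g\in G$. We will show that $\Lambda$ is a division ring. It then contains
$KG$, and so equals $D(G)$.

The \emph{height} $|x|$ of a tame element $x$ is the least $\alpha$ with
$x\in\Lambda_\alpha$. Multiplication on either side by an element of $G$
preserves tameness and height. A \emph{carrier} of a tame element $x$ is a
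finitely generated $H\le G$ such that $x\in D(H)$ and, for every nonzero
$\phi\colon H\to\Z$, some $\phi$-expansion of $x$ has all its coefficients tame
of height less than $|x|$. We record three consequences of the definitions.

\begin{itemize}
\item[(T1)] \emph{Each tame $y$ can be written as $y_1g_1$ and as $g_2y_2$, where
$g_i\in G$ and $y_i$ has a carrier.} The trivial group is a carrier of $0$. If
$y\ne0$, then by definition $y=gxg'$ where $x$ has a carrier. By (E4), so do
$y_1=gxg^{-1}$ and $y_2=g'^{-1}xg'$.

\item[(T2)] \emph{Let $H$ be finitely generated and $x\in D(H)$. If $x$ has a
$\phi$-expansion with tame coefficients for every nonzero $\phi\colon H\to\Z$,
then $x$ is tame.} Indeed, $\Lambda$ is a set, so some ordinal $\alpha$ exceeds
all heights, and then $x\in\Lambda_\alpha$.

\item[(T3)] \emph{Let $H$ be a carrier of $x$, let $H\le L\le G$, and let
$\phi\colon L\to\Z$. Then $x$ has a $\phi$-expansion $\sum x_iz^i$ with tame
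coefficients and $|x_i|\le|x|$. If $\phi(H)\ne0$, all these inequalities are
strict. If $\phi(H)=0$, the expansion is the constant $x$.} This follows from
(E2) and (E3).
\end{itemize}

Steps 1 and 2 use induction on the pair $(|x|,|y|)$, ordered lexicographically.

\medskip\noindent
\textbf{Step 1: if $x$ and $y$ are tame, so is $x+y$.}
Multiply both on the right by the same element of $G$. By (T1), we may then
assume that $x$ has a carrier $H$, and that $y=y'g$ where $y'$ has a carrier
$H'$. Put $L=\langle H,H',g\rangle$, so that $x+y\in D(L)$. Let
$\phi\colon L\to\Z$ be nonzero. The expansions of $x$ and $y'$ from (T3) give
$x+y$ the $\phi$-expansion
\[
\sum_i\bigl(x_i+y'_{i-\phi(g)}\,g\bigr)z^i .
\]
If $\phi$ is nonzero on $H$ or on $H'$, every coefficient is tame by induction.
Otherwise $\phi(g)\ne0$ and the expansion is $x+yz^{\phi(g)}$, whose coefficients
are again tame. By (T2), $x+y$ is tame.

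\medskip\noindent
\textbf{Step 2: if $x$ and $y$ are tame, so is $xy$.}
Multiply $x$ on the left and $y$ on the right by elements of $G$. By (T1), we may
then assume that they have carriers $H$ and $H'$. Put $L=\langle H,H'\rangle$, so
that $xy\in D(L)$. A nonzero $\phi\colon L\to\Z$ is nonzero on $H$ or on $H'$.
So, for the expansions from (T3), every product $x_iy_j$ is tame by induction.
The coefficients of $(\sum x_iz^i)(\sum y_jz^j)$ are finite sums of such
products, so they are tame by Step~1. By (T2), $xy$ is tame. Thus $\Lambda$ is a
ring.

\medskip\noindent
\textbf{Step 3: every nonzero tame $x$ is a unit of $\Lambda$.}
We use induction on $|x|$. By (T1) we may assume that $x$ has a carrier $H$. If
$H=1$, then $x\in D(1)=K$ and we are done. Suppose $H\ne1$. For each nonzero
$\phi\colon H\to\Z$, take a $\phi$-expansion $f_\phi$ of $x$ with tame
coefficients of height less than $|x|$. By (Z), $f_\phi\ne0$. Its lowest nonzero
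coefficient is a unit of $\Lambda$ by induction, so $f_\phi$ is a unit of
$\Lambda((z))$. Since $G$ is locally indicable, at least one such $\phi$ exists.
Hence $x$ is a unit of $R$ by (U). Now $x^{-1}\in D(H)$, and for each nonzero
$\phi$ it has the $\phi$-expansion $f_\phi^{-1}\in\Lambda((z))$ by (E1). By (T2),
$x^{-1}$ is tame.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:toeplitz}

A (Sylvester matrix) \emph{rank function} $\rho$ on a ring assigns a nonnegative
real number to each matrix, vanishes on zero matrices, and satisfies $\rho(1)=1$
and
\[
\rho(AB)\le\min\{\rho(A),\rho(B)\},\qquad
\rho\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge
\rho\begin{pmatrix}A&0\\0&B\end{pmatrix}=\rho(A)+\rho(B).
\]
It follows that equivalent matrices have the same rank, that
$\rho(A+B)\le\rho(A)+\rho(B)$, and that a matrix with at most $d$ nonzero rows,
or at most $d$ nonzero columns, has rank at most $d$. We call $\rho$
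\emph{faithful} if $\rho(x)>0$ for all elements $x\ne0$.

A ring is \emph{regular} if for every $x$ there is $y$ with $xyx=x$. A regular
ring is division closed in every ring containing it: if $x$ is a unit of the
larger ring, then $y=x^{-1}$.

We use two standard facts, valid for all groups \cite[Chapters 6 and 8]{Lu}.
\begin{itemize}
\item[(A1)] The $\C$-algebra $\U(G)$ is regular, and $\rk_G$ extends to a
faithful rank function on it. The rank of a matrix is the trace of its range
projection.
\item[(A2)] For $H\le G$, the inclusion $\C H\subseteq\C G$ extends to a
rank-preserving inclusion $\U(H)\subseteq\U(G)$.
\end{itemize}
Given $\phi\colon H\to\Z$ and $\zeta\in\C$ with $|\zeta|=1$, consider the unitary
$\delta_h\mapsto\zeta^{\phi(h)}\delta_h$ of $\ell^2(H)$. Conjugation by it sends
the operator $h$ to $\zeta^{\phi(h)}h$. It therefore preserves the von Neumann
algebra of $H$, and it preserves the trace because the unitary fixes $\delta_1$.
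So it gives a rank-preserving automorphism $\sigma_\zeta$ of $\U(H)$ with
$\sigma_\zeta(h)=\zeta^{\phi(h)}h$.

\medskip
Let $R$ be a ring with a rank function $\rho$. The sequences $(X_k)$ with
$\sup_k\rho(X_k)<\infty$ form a two-sided ideal of $\prod_{k\ge1}\Mat_k(R)$. Let
$Q(R)$ be the quotient ring. For $f=\sum f_iz^i\in R((z))$, define the Toeplitz
matrix $T_k(f)=(f_{i-j})_{0\le i,j<k}$.

\begin{lemma}\label{toeplitz}
The maps $T_k$ induce a ring homomorphism $T\colon R((z))\to Q(R)$.
\end{lemma}

\begin{proof}
Each $T_k$ is additive and preserves $1$. Let $f,f'\in z^{-d}R[[z]]$ with
$d\ge0$. The $(i,j)$ entry of $T_k(ff')$ is $\sum_{l\in\Z}f_{i-l}f'_{l-j}$, and
only terms with $j-d\le l\le i+d$ can be nonzero. The $(i,j)$ entry of
$T_k(f)T_k(f')$ is the same sum restricted to $0\le l<k$. So the two matrices
agree outside the first $d$ columns and the last $d$ rows. Their difference has
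rank at most $2d$.
\end{proof}

\begin{proposition}\label{ZU}
Conditions {\rm(Z)} and {\rm(U)} hold for $\C G\subseteq R=\U(G)$, for every
group $G$.
\end{proposition}

\begin{proof}
Fix $H\le G$ and $\phi\colon H\to\Z$. Let $\zeta_0,\dots,\zeta_{k-1}$ be the
$k$th roots of unity, and let $V=(\zeta_i^{\,j})_{0\le i,j<k}$ be their
Vandermonde matrix. Define a $\C$-algebra homomorphism
\[
C_k\colon\U(H)\to\Mat_k(R),\qquad
C_k(x)=V^{-1}\diag\bigl(\sigma_{\zeta_0}(x),\dots,\sigma_{\zeta_{k-1}}(x)\bigr)V.
\]
We have $\rk_G(C_k(x))=k\rk_G(x)$, which is unbounded unless $x=0$. So the
induced homomorphism $C\colon\U(H)\to Q(R)$ is injective.

Let $S$ be the matrix of the cyclic shift $e_j\mapsto e_{j+1}$, with indices
modulo $k$. Then $\diag(\zeta_i)V=VS$, so $C_k(h)=hS^{\phi(h)}$ for $h\in H$.
This matrix has $h$ in the positions with $i-j\equiv\phi(h)\pmod k$, and zeros
elsewhere. The matrix $T_k(hz^{\phi(h)})$ has $h$ in the positions with
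$i-j=\phi(h)$, and zeros elsewhere. They differ in at most $|\phi(h)|$ entries.
Hence the ring
\[
E'=\{(x,f)\in\U(H)\times R((z)) : C(x)=T(f)\}
\]
contains $(a,a(z))$ for all $a\in\C H$. It is division closed in
$R\times R((z))$, because the regular ring $\U(H)$ is division closed in $R$ and
homomorphisms preserve inverses. Therefore $E_\phi\subseteq E'$.

Let $(x,f)\in E_\phi$. If $f=0$, then $C(x)=0$, so $x=0$. If $f$ is a unit, then
$C(x)=T(f)$ is a unit of $Q(R)$. The subring $C(\U(H))\cong\U(H)$ is regular,
hence division closed, so $x$ is a unit of $\U(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{criterion} and Proposition~\ref{ZU}, the division closure $D(G)$
of $\C G$ in $\U(G)$ is a division ring. By Gaussian elimination, any matrix $A$
over $\C G$ is equivalent over $D(G)$ to a matrix
$\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. Hence
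$\rk_G(A)=r\in\Z$.
\end{proof}

\section{Two further applications of the criterion}\label{sec:more}

We need two standard lemmas, and include their proofs. The second is a form of
Cramer's rule \cite[\S4.2]{Co}.

\begin{lemma}\label{unit}
In a regular ring with a faithful rank function $\rho$, every element of rank $1$
is a unit.
\end{lemma}

\begin{proof}
Let $\rho(x)=1$ and $xyx=x$. Let $e$ be $xy$ or $yx$, so that $e$ is an
idempotent of rank $1$. The matrix $\diag(e,1-e)$ is the product of the column
and the row with entries $e,1-e$. So $\rho(e)+\rho(1-e)\le1$, and $e=1$.
\end{proof}

\begin{lemma}\label{cramer}
If $x$ lies in the division closure of a subring $R_0\subseteq R$, then some
square matrix $B$ over $R_0$ is equivalent over $R$ to $\diag(I_n,x)$, for some
$n$.
\end{lemma}

\begin{proof}
Consider the elements $x=uA^{-1}v$, where $u$, $v$, $A$ are a row, a column and a
square matrix over $R_0$, and $A$ is invertible over $R$. They include $R_0$.
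They form a ring: for the sum and the product of $uA^{-1}v$ and $u'A'^{-1}v'$,
use the matrices $\diag(A,A')$ and
$\left(\begin{smallmatrix}A&-vu'\\0&A'\end{smallmatrix}\right)$ respectively. By
block elimination, $B=\left(\begin{smallmatrix}A&v\\-u&0\end{smallmatrix}\right)$
is equivalent to $\diag(I_n,x)$. If $x$ is a unit, then $B$ is invertible and
$x^{-1}$ is the lower right entry of $B^{-1}$. So this ring is division closed,
and it contains the division closure of $R_0$.
\end{proof}

\subsection{Hughes-free rank functions}

Let $R$ have a rank function $\rho$, and let $KG\to R$ be a homomorphism. We
apply $T_k$ to matrices entry by entry. By Lemma~\ref{toeplitz},
\begin{equation}\label{equiv}
\rho(T_k(F))=\rho(T_k(F'))+O(1)\qquad
\text{if $F$ and $F'$ are equivalent over $R((z))$.}
\end{equation}
We say that $\rho$ is \emph{Hughes-free} on $KG$ if
\begin{equation}\label{HF}
\rho(A)=\lim_{k\to\infty}\frac1k\,\rho\bigl(T_k(A(z))\bigr)
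\end{equation}
for every finitely generated $H\le G$, every surjective $\phi\colon H\to\Z$ and
every matrix $A$ over $KH$.

This is the definition in \cite[\S3]{JL}, written out. To see this, let
$\phi(t)=1$ and $A(z)=\sum A_jz^j$. By \eqref{equiv} we may multiply $A$ by a
power of $t$ and assume that $A_j=0$ for $j<0$. The definition in \cite{JL} uses
the matrix of right multiplication by $A$ modulo $t^k$. That matrix is
$(t^iA_{j-i}t^{-j})_{0\le i,j<k}$, which is equivalent to $T_k(A(z))$.

\begin{theorem}\label{hughesfree}
Let $G$ be locally indicable, $K$ any field, and $KG\to R$ a homomorphism to a
regular ring with a faithful rank function $\rho$. If $\rho$ is Hughes-free on
$KG$, then $D(G)$ is a division ring.
\end{theorem}

\begin{proof}
Sorting indices modulo $d$ splits $T_k(F(z^d))$ into $d$ diagonal blocks
$T_l(F)$, each with $|l-k/d|<1$. So \eqref{HF} holds for every nonzero $\phi$.
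Let $(x,f)\in E_\phi$. Lemma~\ref{cramer}, applied in $R\times R((z))$, gives a
matrix $B$ over $KH$ such that $B$ is equivalent to $\diag(I_n,x)$ and $B(z)$ is
equivalent to $\diag(I_n,f)$. By \eqref{equiv} and \eqref{HF},
$\rho(x)=\lim_k\rho(T_k(f))/k$. This limit is $0$ if $f=0$, and it is $1$ if $f$
is a unit. Faithfulness gives (Z), and Lemma~\ref{unit} gives (U). Now apply
Theorem~\ref{criterion}.
\end{proof}

This contains \cite[Theorem 6.1]{JL}. There $K\subseteq\C$, and $R$ is a
$*$-regular ring with no proper $*$-regular subring containing the image of $KG$.
The division ring $D(G)$ is $*$-closed, so it equals $R$.

\subsection{L\"uck approximation}

Replacing the polynomial $z^k-1$ behind the circulant matrices by $(z-1)^k$ shows
that half of the criterion is automatic.

\begin{lemma}\label{Zalways}
If $R$ has a faithful rank function $\rho$, then {\rm(Z)} holds for every
homomorphism $KG\to R$.
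\end{lemma}

\begin{proof}
For $p\in R[[w]]$, let $J_k(p)$ be the matrix of left multiplication by $p$ on
the free right $R$-module $R[[w]]/(w^k)$, in the basis $(1+w)^j$, $0\le j<k$.
These maps induce a homomorphism $J\colon R[[w]]\to Q(R)$. We have $J(r)=T(r)$
for $r\in R$. Also $J(1+w)=T(z)$, since $J_k(1+w)$ and $T_k(z)$ differ only in
the last column. So the ring
\[
\{(p(0),f) : p\in R[[w]],\ f\in R((z)),\ J(p)=T(f)\}
\]
contains all pairs $(a,a(z))$ with $a\in KH$. It is division closed, because $p$
is a unit whenever $p(0)$ is. Hence it contains $E_\phi$.

If $(x,0)\in E_\phi$, then $x=p(0)$ for some $p$ with $\rho(J_k(p))$ bounded. In
the basis $w^j$, multiplication by $p$ is triangular with diagonal entries $x$.
So $\rho(J_k(p))\ge k\rho(x)$, and $x=0$.
\end{proof}

The next theorem is a real-valued counterpart, for $\C G$, of the maximality
theorem \cite[Theorem 8.1]{JL}. The use of a product ring in its proof is taken
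from \cite[\S7]{JL}.

\begin{theorem}\label{maximal}
Let $G$ be virtually locally indicable, and let $\C G\to\V$ be a homomorphism to
a regular ring with a faithful rank function $\rho$. If $\rho(A)\ge\rk_G(A)$ for
all matrices $A$ over $\C G$, then $\rho(A)=\rk_G(A)$ for all of them.
\end{theorem}

\begin{proof}
First let $G$ be locally indicable. We apply Theorem~\ref{criterion} to the
diagonal map from $\C G$ to $R=\U(G)\times\V$. The average of $\rk_G$ and $\rho$
is a faithful rank function on $R$, so (Z) holds by Lemma~\ref{Zalways}.

For (U), let $(x,f)\in E_\phi$ with $f$ a unit, and write $x=(x_1,x_2)$.
Projecting to $\U(G)$ and using Proposition~\ref{ZU}, we see that $x_1$ is a
unit. Since $x\in D(G)$, Lemma~\ref{cramer} gives a matrix $B$ over $\C G$ that
is equivalent over $R$ to $\diag(I_n,x)$. Then
\[
n+\rho(x_2)=\rho(B)\ge\rk_G(B)=n+1 .
\]
So $x_2$ is a unit by Lemma~\ref{unit}, and (U) holds.

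Thus $D(G)\subseteq R$ is a division ring. Every matrix $A$ over $\C G$ is
equivalent over it to some
$\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. Projecting to the
two factors gives $\rk_G(A)=r=\rho(A)$.

In general, let $G_0\le G$ be locally indicable of finite index, with left coset
representatives $s_1,\dots,s_d$. Let $\pi$ be the permutation representation of
$G$ on $G/G_0$. For $A=\sum A_gg$, with complex matrices $A_g$, put
$A^\pi=\sum(A_g\otimes\pi(g))g$. If $\pi(g)_{ij}\ne0$, then
$s_i^{-1}gs_j\in G_0$. So multiplying the $(i,j)$ block by $s_i^{-1}$ on the left
and by $s_j$ on the right shows that $A^\pi$ is equivalent to a matrix over
$\C G_0$. By the first case and (A2), $\rho(A^\pi)=\rk_G(A^\pi)$.

The trivial representation is a direct summand of $\pi$, so $A^\pi$ is also
equivalent to $\diag(A,A')$ for some matrix $A'$ over $\C G$. Thus
\[
\rho(A)+\rho(A')=\rk_G(A)+\rk_G(A').
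\]
Since $\rho\ge\rk_G$ on both $A$ and $A'$, we get $\rho(A)=\rk_G(A)$.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.5]{JL}}]
Let $F$ be a finitely generated free group. Let normal subgroups $M_i$ converge
to a normal subgroup $M$, in the sense that their indicator functions converge
pointwise. If $G=F/M$ is virtually locally indicable, then
$\rk_{F/M_i}(A)\to\rk_G(A)$ for every matrix $A$ over $\C F$.
\end{corollary}

\begin{proof}
We first recall Kazhdan's inequality. Let $A$ have $n$ rows. Let $\mu_i$ and
$\mu$ be the spectral measures, of total mass $n$, of $AA^*$ over $F/M_i$ and
over $G$. They are supported in a common compact interval. Each moment of $\mu_i$
is eventually equal to that of $\mu$, so $\mu_i\to\mu$ weakly. Hence
$\limsup_i\mu_i(\{0\})\le\mu(\{0\})$, that is,
$\liminf_i\rk_{F/M_i}(A)\ge\rk_G(A)$.

Fix a nonprincipal ultrafilter $\omega$. Then $\rho=\lim_\omega\rk_{F/M_i}$ is a
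rank function on the regular ring $\prod_i\U(F/M_i)$. It descends to a faithful
rank function on the quotient $\V$ by the ideal of elements of rank zero, and
$\V$ is regular. Each element of $M$ lies in $M_i$ for all large $i$, so
$\C F\to\V$ factors through $\C G$. By Kazhdan's inequality and
Theorem~\ref{maximal}, $\rho(A)=\rk_G(A)$. As $\omega$ was arbitrary, the
sequence converges to $\rk_G(A)$.
\end{proof}

\end{document}
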